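\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{corol}[theo]{Corollary}
\newtheorem{propos}[theo]{Proposition}
\newtheorem{fact}[theo]{Fact}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{question}[theo]{Question}
\theoremstyle{remark}
\newtheorem{obs}[theo]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{Automatic continuity for the automorphisms of Banach $L^p$ lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

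\begin{abstract}
We prove that every homomorphism from $\Aut^*(\mu)$, the Polish group of non-singular transformations of a standard atomless probability space, to a separable topological group is continuous. The same holds for the linear isometry group of $L^p(\mu)$, $1\le p<\infty$, and for $L^0(\mu,H)\rtimes\Aut^*(\mu)$ whenever $H$ is locally compact and second countable. Using Rokhlin towers, we factor the elements close to the identity through finitely many conjugates of the measure-preserving group, up to elements of small support. We then deduce that $\Aut^*(\mu)$ carries exactly one separable Hausdorff group topology.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Our purpose is to show that the algebraic structure of the automorphism group of an $L^p$ lattice determines its topology in a strong sense. A Polish group has the \emph{automatic continuity property} if all its homomorphisms to separable topological groups are continuous. Given a standard atomless probability space $(X,\mu)$, we write $\Aut^*(\mu)$ for the group of its non-singular transformations, which is also the automorphism group of the Banach lattice $L^p(\mu)$, and $\Aut(\mu)$ for the subgroup of those that preserve $\mu$.

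Kechris and Rosendal \cite{KR07} proved automatic continuity for Polish groups with ample generics. Ben Yaacov, Berenstein, and Melleray \cite{BBM13} introduced a metric variant of ample generics and, building on work of Kittrell and Tsankov \cite{KT10}, established the property for $\Aut(\mu)$. Tsankov \cite{Tsa13} obtained it for the unitary and orthogonal groups of a separable infinite-dimensional Hilbert space, and Sabok \cite{Sab19} and Malicki \cite{Mal16} gave general criteria covering these examples. The closest earlier work is that of Le Ma\^{\i}tre \cite{LM22}, who treated groups preserving an infinite measure and proved that $\Aut^*(\mu)$ has a unique Polish group topology. Automatic continuity for $\Aut^*(\mu)$ is left open in that paper, and we know of no later answer.

Generic elements do not settle this problem directly. Scielzo \cite{Sci23} showed that all conjugacy classes of $\Aut^*(\mu)$ are meagre. Taking uniform closures of these classes, as is done in \cite{BBM13}, changes nothing, because distinct elements of $\Aut^*(\mu)$ are at distance $2$ as operators on $L^1(\mu)$. The new difficulty, compared with $\Aut(\mu)$, is that a transformation close to the identity may distort the measure slightly at every point.

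Here we prove that $\Aut^*(\mu)$ has the automatic continuity property. More generally, we prove it for $L^0(\mu,H)\rtimes\Aut^*(\mu)$, where $H$ is any locally compact second countable group. This includes the linear isometry groups of the real and complex spaces $L^p(\mu)$ for $p\ne2$.

The method comes from the proof of model completeness in \cite[Section~3]{Sci23}. There, a problem about an aperiodic automorphism is pulled back to the base of a tall Rokhlin tower and solved in the lattice without the automorphism. The solution is then pushed up the tower, and the error is confined to a few levels. We apply this procedure to the cocycle equation, with an unknown that has to be a small rearrangement of one function fixed in advance. Since an abstract homomorphism need not respect approximations, we need the equation to hold exactly outside a small set. This requires an additional construction on the base. The use of coboundaries to prove continuity has a linear precedent in Kwapie\'n's work on invariant functionals \cite{Kwa84}.

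The paper is laid out as follows. In Section~\ref{sec:groups}, we define the groups involved and collect the known results that we need.

In Section~\ref{sec:towers}, we solve the cocycle equation along Rokhlin towers. It follows that an aperiodic transformation close to the identity is, outside a small set, conjugate by a small element of $\Aut(\mu)$ to an element of $\Aut(\nu)$, where $\nu$ is one fixed measure equivalent to $\mu$.

In Section~\ref{sec:ac}, we show that homomorphisms are continuous along sequences whose supports shrink in measure, and we combine this with the previous section to prove the main result, Theorem~\ref{main}.

Finally, in Section~\ref{sec:appl}, we apply it to isometry groups of $L^p$ spaces, to group topologies on $\Aut^*(\mu)$, and to actions on compact metrisable spaces.

\section{Groups of non-singular transformations}\label{sec:groups}

Throughout, $(X,\mu)$ is a standard atomless probability space. All sets and maps are measurable and are identified when they agree almost everywhere. We write $\mu|_A$ for the restriction of $\mu$ to $A$, without normalisation, and $\norm{\kappa}$ for the total variation norm of a signed measure $\kappa$. By the \emph{isomorphism theorem} we mean that standard atomless measure spaces of the same finite mass are isomorphic.

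Put $G=\Aut^*(\mu)$ and $K=\Aut(\mu)$. For $g\in G$, let $\omega_g$ be the positive function such that
\[
\int_{gA}f\dd\mu=\int_A (f\circ g)\,\omega_g\dd\mu
\]
for all $A$ and all $f\ge0$. The group $G$ acts on $L^p(\mu)$, for $1\le p<\infty$, by
\begin{equation}\label{action}
\widetilde g f=(\omega_{g^{-1}})^{1/p}\cdot(f\circ g^{-1}).
\end{equation}
This identifies $G$ with the automorphism group of the Banach lattice $L^p(\mu)$. The strong operator topology induces on $G$ the \emph{weak topology}, which does not depend on $p$ and makes $G$ a Polish group (see \cite{Ion65} and \cite[Sections~2 and~5]{Sci23}). We have $g_n\to1$ if and only if
\begin{equation}\label{weak}
\norm{\omega_{g_n}-1}_1\to0\qquad\text{and}\qquad \mu(A\mathbin\triangle g_n^{-1}A)\to0\quad\text{for all }A.
\end{equation}
We will often use the inequality
\begin{equation}\label{distortion}
|\mu(gA)-\mu(A)|\le\norm{\omega_g-1}_1 .
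\end{equation}
It shows that if $g_n\to1$ and $\mu(A_n)\to0$, then $\mu(g_n^jA_n)\to0$ for each fixed $j\in\mathbb Z$.

The topology induced on $K$ is its usual weak topology. If $\nu$ is a probability measure equivalent to $\mu$, the isomorphism theorem gives $h\in G$ with $h_*\mu=\nu$, so that $\Aut(\nu)=hKh^{-1}$.

\begin{fact}[{\cite{BBM13}}]\label{bbm}
Every homomorphism from $K$ to a separable topological group is continuous.
\end{fact}

A transformation is \emph{aperiodic} if almost all its orbits are infinite.

\begin{fact}[Non-singular Rokhlin lemma {\cite[Lemma~7.9]{Fri70}}]\label{rokhlin}
Let $g\in G$ be aperiodic, $N\ge1$ and $\varepsilon>0$. There is a set $B$ such that $B,gB,\dots,g^{N-1}B$ are pairwise disjoint and their union has measure greater than $1-\varepsilon$.
\end{fact}

\begin{fact}[{see \cite[Section~5]{Sci23}}]\label{comeagre}
The aperiodic transformations form a dense $G_\delta$ subset of $G$.
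\end{fact}

\subsection{Adding multipliers}

Let $H$ be a locally compact second countable group. The maps $X\to H$, with pointwise product and convergence in measure, form a Polish group $L^0(\mu,H)$, on which $G$ acts continuously. We set
\[
G_H=L^0(\mu,H)\rtimes G,\qquad\text{where}\quad g\varphi g^{-1}=\varphi\circ g^{-1}.
\]
With the product topology, $G_H$ is a Polish group. It reduces to $G$ when $H$ is trivial.

\begin{defin}
An element $\varphi g\in G_H$ is \emph{supported in $A$} if $\varphi(x)=1$ and $gx=x$ for almost all $x\notin A$. These elements form a subgroup $G_H(A)$, and we put $G(A)=G\cap G_H(A)$ and $K(A)=K\cap G_H(A)$. A sequence $(s_n)$ has \emph{vanishing support} if $s_n\in G_H(A_n)$ for some sets $A_n$ with $\mu(A_n)\to0$.
\end{defin}

A sequence with vanishing support converges to $1$. This is clear for the multipliers, and for $g\in G(A)$ and $p=1$ we have $\norm{\widetilde gf-f}_1\le2\int_A|f|\dd\mu$.

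If the sets $A_n$ are pairwise disjoint, any elements $x_n\in G_H(A_n)$ can be pasted into a single element $\prod_nx_n$. In this way the full direct product $\prod_nG_H(A_n)$ is a subgroup of $G_H$.

\section{Cocycles along Rokhlin towers}\label{sec:towers}

In this section, $L$ is a locally compact second countable group with left Haar measure $\lambda$. It will later be either $\mathbb R$ or $H$. For $h\in L$ and a measure $m$ on $L$, we write $hm$ for the left translate of $m$. We use the same notation on $L\times[0,1]$, where $L$ acts on the first coordinate. If $m$ is a finite measure that is absolutely continuous with respect to $\lambda$ (or to $\lambda\otimes\Leb$), then $h\mapsto hm$ is continuous in total variation, by continuity of translations in $L^1$.

\subsection{Diffuse maps}

Two maps with the same law need not differ by an element of $K$, since one of them may be injective and the other not. We therefore work with a class of maps for which the law is the only obstruction.

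\begin{defin}
Let $S\subseteq X$. A map $\tau\colon S\to L$ is \emph{diffuse} if there is $a\colon S\to[0,1]$ such that $(\tau,a)_*(\mu|_S)$ is absolutely continuous with respect to $\lambda\otimes\Leb$.
\end{defin}

Diffuseness is preserved by restriction, by pasting over finitely many disjoint sets, and by precomposition with elements of $G$. For every probability measure $m\ll\lambda$ there is a diffuse map $X\to L$ with law $m$: identify $(X,\mu)$ with $(L\times[0,1],m\otimes\Leb)$ and take the first coordinate.

\begin{fact}[{\cite{Rok49}}]\label{complement}
Let $\tau$ be a map from $S\subseteq X$ to a standard Borel space $Y$, and suppose that almost all conditional measures of $\mu|_S$ over $\tau$ are atomless. Then there is $b\colon S\to[0,1]$ such that $(\tau,b)$ is an isomorphism from $(S,\mu|_S)$ onto $(Y\times[0,1],\tau_*(\mu|_S)\otimes\Leb)$.
\end{fact}

\begin{lemma}\label{homogeneity}
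Let $S\subseteq C\subseteq X$, and let $t\colon C\to L$ and $\tau\colon S\to L$ be diffuse. There is $k\in K(C)$ such that
\[
\mu\{x\in S: t(kx)\ne\tau(x)\}\le\norm{\tau_*(\mu|_S)-t_*(\mu|_C)}.
\]
\end{lemma}

\begin{proof}
Write $\tau_*(\mu|_S)=f\lambda$ and $t_*(\mu|_C)=f'\lambda$. Let $a$ witness that $\tau$ is diffuse. Almost every conditional measure of $\mu|_S$ over $\tau$ has an absolutely continuous image under $a$, and hence is atomless. Take $b$ as in Fact~\ref{complement}. The map
\[
\alpha(x)=\bigl(\tau(x),\,f(\tau(x))\,b(x)\bigr)
\]
is an isomorphism from $(S,\mu|_S)$ onto the region $R=\{(h,r):0\le r<f(h)\}$, equipped with $\lambda\otimes\Leb$. In the same way we get an isomorphism $\alpha'$, with first coordinate $t$, from $(C,\mu|_C)$ onto the region $R'$ under the graph of $f'$.

Let $S_0=\alpha^{-1}(R\cap R')$. Then $k_0=(\alpha')^{-1}\circ\alpha$ is a measure-preserving injection of $S_0$ into $C$, and $t\circ k_0=\tau$ on $S_0$. Moreover,
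\[
\mu(S\setminus S_0)=\int(f-f')^+\dd\lambda\le\norm{f-f'}_1 .
\]
The sets $C\setminus S_0$ and $C\setminus k_0S_0$ have the same measure, so $k_0$ extends to an element of $K(C)$ by the isomorphism theorem.
\end{proof}

The next lemma is what we shall use on the base of a tower. It would be immediate if we could choose $\tau$, together with an auxiliary uniform variable, independent of the $c_j$. However, the $c_j$ may generate the whole $\sigma$-algebra. We construct $\tau$ one binary digit at a time, making each digit independent of a finite approximation to the $c_j$. Imitating independent randomness on an atomless space is a classical device \cite{DWW51}. The point here is to control the outcome in total variation.

\begin{lemma}\label{digits}
Let $B\subseteq X$ have positive measure, let $m\ll\lambda$ be a probability measure, let $c_0,\dots,c_{N-1}\colon B\to L$ be maps, and let $\delta>0$. There is $\tau\colon B\to L$ such that, for every $j<N$, the pointwise product $c_j\tau$ is diffuse and
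\[
\norm{(c_j\tau)_*(\mu|_B)-\mu(B)\,m}\le\int_B\norm{c_j(x)m-m}\dd\mu(x)+\delta .
\]
\end{lemma}

\begin{proof}
We work on $B$ with the probability measure $\beta=\mu|_B/\mu(B)$. Put $\kappa=m\otimes\Leb$, and choose a Borel map $\zeta\colon\{0,1\}^{\mathbb N}\to L\times[0,1]$ that sends the fair coin measure to $\kappa$. For a finite binary word $w$, let $\kappa_w$ be the image under $\zeta$ of the fair coin measure conditioned on beginning with $w$. As $\kappa_w\le2^{|w|}\kappa$, the map $h\mapsto h\kappa_w$ is continuous in total variation.

Fix positive numbers $\delta_i$, $i\ge0$, with sum $\delta/2$. Each $c_j$ is a pointwise limit of finite-valued maps. By dominated convergence, we may choose such maps $c_{j,i}$, converging pointwise to $c_j$ as $i\to\infty$, so that
\begin{equation}\label{approx}
\int_B\max_{|w|\le i}\norm{c_{j,i}(x)\kappa_w-c_j(x)\kappa_w}\dd\beta(x)\le\delta_i .
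\end{equation}

We now define $d_0,d_1,\ldots\colon B\to\{0,1\}$ by induction. Let $\mathcal F_i$ be the finite algebra generated by $d_0,\dots,d_{i-1}$ and by all $c_{j,r}$ with $j<N$ and $r\le i+1$. Cut each atom of $\mathcal F_i$ into two parts of equal measure, and let $d_i$ be $0$ on one part and $1$ on the other. The algebras $\mathcal F_i$ increase and $d_i$ is $\mathcal F_{i+1}$-measurable. Hence, for each $i$, the variables $d_i,d_{i+1},\dots$ are independent fair bits, and they are jointly independent of $\mathcal F_i$.

Set $\theta=(\tau,a)=\zeta(d_0,d_1,\dots)$ and $w_i=(d_0,\dots,d_{i-1})$. The conditional law of $\theta$ given $\mathcal F_i$ is $\kappa_{w_i}$.

Fix $j$, and let $\eta_i$ be the law of $c_{j,i}\theta=(c_{j,i}\tau,a)$. Both $c_{j,i}$ and $c_{j,i+1}$ are $\mathcal F_i$-measurable, so
\[
\eta_i=\int_Bc_{j,i}(x)\kappa_{w_i(x)}\dd\beta(x),\qquad
\eta_{i+1}=\int_Bc_{j,i+1}(x)\kappa_{w_i(x)}\dd\beta(x).
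\]
In particular, each $\eta_i$ is absolutely continuous with respect to $\lambda\otimes\Leb$. Comparing both integrands with $c_j(x)\kappa_{w_i(x)}$ and using \eqref{approx}, we obtain
\[
\norm{\eta_{i+1}-\eta_i}\le\delta_i+\delta_{i+1},\qquad
\norm{\eta_0-\kappa}\le\delta_0+\int_B\norm{c_j(x)m-m}\dd\beta(x).
\]
Therefore $\eta_i$ converges in total variation to an absolutely continuous measure $\eta$, and
\[
\norm{\eta-\kappa}\le\int_B\norm{c_j(x)m-m}\dd\beta(x)+\delta .
\]
On the other hand, $c_{j,i}\theta$ converges pointwise to $c_j\theta$, so $\eta$ is the law of $(c_j\tau,a)$. Thus $c_j\tau$ is diffuse. Projecting to $L$ and multiplying by $\mu(B)\le1$ gives the required inequality.
\end{proof}

\subsection{The cocycle equation}

We can now carry out the tower argument. In the following statement, the map $t$ does not depend on $n$.

\begin{propos}\label{transfer}
Let $t\colon X\to L$ be diffuse. Let $g_n\in G$ be aperiodic with $g_n\to1$, and let $c_n\to1$ in $L^0(\mu,L)$. There are $k_n\in K$ such that $k_n\to1$ and
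\begin{equation}\label{bad}
\mu\{x: t(k_ng_nx)\ne c_n(x)\,t(k_nx)\}\longrightarrow0 .
\end{equation}
\end{propos}

\begin{proof}
Fix $N\ge1$ and a finite partition $\mathcal C$ of $X$ into sets of positive measure. We first find $k_n\in K$ preserving each cell of $\mathcal C$ for which the measure in \eqref{bad} is at most $1/N+o(1)$. Here $o(1)$ denotes a quantity that tends to $0$ as $n\to\infty$, with $N$ and $\mathcal C$ fixed. We drop the index $n$ from the notation.

Define $c^{(0)}=1$ and $c^{(j+1)}(x)=c(g^jx)\,c^{(j)}(x)$. For each $j<N$, we have $g^j\to1$, and $c^{(j)}\to1$ in measure by \eqref{distortion}.

By Fact~\ref{rokhlin}, there is a tower $B,gB,\dots,g^{N-1}B$ whose complement has measure less than $1/n$. By \eqref{distortion}, the measures of its levels differ by $o(1)$, so
\begin{equation}\label{top}
\mu(g^{N-1}B)\le1/N+o(1).
\end{equation}
For $C\in\mathcal C$, we keep the columns of the tower that lie inside $C$:
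\[
B_C=\{x\in B: g^jx\in C\text{ for all }j<N\},\qquad S_C=\bigcup_{j<N}g^jB_C\subseteq C .
\]
By \eqref{weak}, the set $B\setminus\bigcup_CB_C$ has measure $o(1)$, and by \eqref{distortion} so do its images under $g^j$, $j<N$. It follows that $\mu(C\setminus S_C)=o(1)$. Using \eqref{distortion} once more, we get
\begin{equation}\label{mass}
N\mu(B_C)=\mu(C)+o(1).
\end{equation}
In particular, $B_C$ has positive measure when $n$ is large.

Let $m_C=t_*(\mu|_C)/\mu(C)$, which is absolutely continuous because $t$ is diffuse. Apply Lemma~\ref{digits} on $B_C$ to $m_C$ and $c^{(0)},\dots,c^{(N-1)}$, with $\delta=1/n$, and call the resulting map $\tau_C$. We push it up the tower by setting
\[
\tau(g^jy)=c^{(j)}(y)\,\tau_C(y)\qquad(y\in B_C,\ j<N).
\]
The map $\tau$ is defined on $S=\bigcup_CS_C$. It is diffuse on each set $g^jB_C$, hence on each $S_C$, and by construction
\begin{equation}\label{exact}
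\tau(gx)=c(x)\tau(x)\qquad\text{for }x\in S\setminus g^{N-1}B.
\end{equation}

We now compute the law of $\tau$ on $S_C$. The image of $\mu|_{g^jB_C}$ under $\tau$ is the image of $\omega_{g^j}\,\mu|_{B_C}$ under $c^{(j)}\tau_C$. Therefore
\[
\norm{\tau_*(\mu|_{g^jB_C})-\mu(B_C)m_C}
\le\norm{\omega_{g^j}-1}_1+\int_X\norm{c^{(j)}(x)m_C-m_C}\dd\mu(x)+\frac1n .
\]
The right-hand side is $o(1)$, since $c^{(j)}\to1$ in measure and the function $h\mapsto\norm{hm_C-m_C}$ is bounded, continuous, and zero at the identity. Summing over $j$ and using \eqref{mass}, we find
\[
\norm{\tau_*(\mu|_{S_C})-t_*(\mu|_C)}=o(1).
\]

Apply Lemma~\ref{homogeneity} in each cell, and paste the resulting transformations into one $k\in K$. This $k$ preserves the cells, and the set $E=\{x\in S:t(kx)=\tau(x)\}$ has measure $1-o(1)$. If $x\in E\cap g^{-1}E$ and $x\notin g^{N-1}B$, then \eqref{exact} gives $t(kgx)=c(x)t(kx)$. By \eqref{distortion} and \eqref{top}, the remaining points have measure at most $1/N+o(1)$, as we wanted.

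To conclude, take successively finer finite partitions $\mathcal C_N$ that together generate the measure algebra. There are $n_1<n_2<\cdots$ such that, for $n\ge n_N$, some element of $K$ preserves the cells of $\mathcal C_N$ and makes the measure in \eqref{bad} at most $2/N$. Let $k_n$ be such an element for $n_N\le n<n_{N+1}$, and let $k_n=1$ for $n<n_1$. Then \eqref{bad} holds. Moreover, $k_n\to1$, because each set in a dense subalgebra is preserved by all but finitely many $k_n$.
\end{proof}

\subsection{Factorisation near the identity}

We apply the previous result twice, first to Radon--Nikodym derivatives and then to multipliers.

\begin{propos}\label{factor}
There is a probability measure $\nu$ equivalent to $\mu$ with the following property. Whenever $g_n\in G$ are aperiodic and $g_n\to1$, we can write
\[
g_n=k_n^{-1}\,l_n\,k_n\,s_n,
\]
where $k_n\to1$ in $K$, $l_n\to1$ in $\Aut(\nu)$, and $(s_n)$ is a sequence in $G$ with vanishing support.
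\end{propos}

\begin{proof}
Fix a diffuse map $t\colon X\to\mathbb R$ whose law is uniform on $[0,1]$. Let $\nu=Z^{-1}e^{-t}\mu$, where $Z$ is the normalising constant.

By \eqref{weak}, $\log\omega_{g_n}\to0$ in measure. Proposition~\ref{transfer}, with $L=\mathbb R$, gives $k_n\to1$ in $K$ and sets $E_n$ with $\mu(E_n)\to1$ such that $t_n=t\circ k_n$ satisfies
\[
t_n(g_nx)=t_n(x)+\log\omega_{g_n}(x)\qquad(x\in E_n).
\]
Consider the probability measure $\nu_n=Z^{-1}e^{-t_n}\mu=(k_n^{-1})_*\nu$. For $A\subseteq E_n$,
\[
\nu_n(g_nA)=Z^{-1}\int_Ae^{-t_n\circ g_n}\,\omega_{g_n}\dd\mu=Z^{-1}\int_Ae^{-t_n}\dd\mu=\nu_n(A).
\]
So the restriction of $g_n$ to $E_n$ preserves $\nu_n$. The complements of $E_n$ and of $g_nE_n$ then have the same $\nu_n$-measure, and this restriction extends to some $p_n\in\Aut(\nu_n)$.

The transformation $s_n=p_n^{-1}g_n$ is supported in $X\setminus E_n$. Hence $s_n\to1$, and $p_n=g_ns_n^{-1}\to1$. Finally, $l_n=k_np_nk_n^{-1}$ preserves $\nu$ and converges to $1$.
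\end{proof}

\begin{propos}\label{factorH}
There is $t\in L^0(\mu,H)$ with the following property. Whenever $\varphi_n\to1$ in $L^0(\mu,H)$, we can write, in $G_H$,
\[
\varphi_n=s_n\,u_n\,(t\,v_n\,t^{-1})\,k_n,
\]
where $u_n$, $v_n$ and $k_n$ converge to $1$ in $K$, and $(s_n)$ has vanishing support.
\end{propos}

\begin{proof}
Let $t\colon X\to H$ be any diffuse map. Choose aperiodic $r_n\in K$ with $r_n\to1$. For instance, identify $X$ with the circle and take irrational rotations whose angles tend to $0$.

Apply Proposition~\ref{transfer} to $r_n$ and $\varphi_n$, with $L=H$, and put $t_n=t\circ k_n$. Outside a set whose measure tends to $0$, we have $\varphi_n=(t_n\circ r_n)\,t_n^{-1}$. Thus $\varphi_n=s_n\,(t_n\circ r_n)\,t_n^{-1}$ for a sequence $(s_n)$ in $L^0(\mu,H)$ with vanishing support. In $G_H$ we have $t_n=k_n^{-1}tk_n$ and $t_n\circ r_n=r_n^{-1}t_nr_n$, so
\[
(t_n\circ r_n)\,t_n^{-1}=(k_nr_n)^{-1}\cdot t\,(k_nr_nk_n^{-1})\,t^{-1}\cdot k_n .
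\]
We may therefore take $u_n=(k_nr_n)^{-1}$ and $v_n=k_nr_nk_n^{-1}$.
\end{proof}

\section{Automatic continuity}\label{sec:ac}

It remains to deal with the factors of small support. The two lemmas below adapt known arguments: the first is Anderson's commutator trick \cite{And58}, and the second is the diagonal argument of \cite{RS07,KT10}.

\begin{lemma}\label{swindle}
Let $A_0\subseteq A$ with $0<\mu(A_0)<\mu(A)$. Every element of $G_H(A_0)$ is a product of four elements of the form $zvz^{-1}$, with $z\in G_H(A)$ and $v\in K(A)$.
\end{lemma}

\begin{proof}
First notice that any involution $\rho\in G(A)$ is conjugate in $G(A)$ to an element of $K(A)$. Indeed, $\rho$ preserves $\frac12(\mu|_A+\rho_*(\mu|_A))$. This measure is equivalent to $\mu|_A$ and has the same mass, so some element of $G(A)$ carries it to $\mu|_A$.

Extend $A_0$ to a partition $(A_j)_{j\in\mathbb Z}$ of $A$ into sets of positive measure. Choose non-singular isomorphisms $\iota_j\colon A_0\to A_j$, with $\iota_0$ the identity. Define $\sigma,\rho\in G(A)$ by
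\[
\sigma(\iota_jy)=\iota_{j+1}y,\qquad\rho(\iota_jy)=\iota_{-j}y .
\]
Both $\rho$ and $\sigma\rho$ are involutions, so $\sigma=(\sigma\rho)\rho$ is a product of two conjugates of elements of $K(A)$, and the same goes for $\sigma^{-1}$.

Given $x\in G_H(A_0)$, let $z=\prod_{j\ge0}\sigma^jx\sigma^{-j}\in G_H(A)$. Then $z=x\cdot\sigma z\sigma^{-1}$, that is, $x=(z\sigma z^{-1})\,\sigma^{-1}$, which has the required form.
\end{proof}

\begin{lemma}\label{small}
Let $\pi$ be a homomorphism from $G_H$ to a separable topological group $\Gamma$. If $(s_n)$ has vanishing support, then $\pi(s_n)\to1$.
\end{lemma}

\begin{proof}
Let $V$ be a symmetric neighbourhood of $1$ in $\Gamma$, and put $W=\pi^{-1}(V)$. It suffices to show that $G_H(B)\subseteq W^{14}$ whenever $\mu(B)$ is small enough.

By Fact~\ref{bbm}, the restriction of $\pi$ to $K$ is continuous. Since sequences with vanishing support converge to $1$, there is $\varepsilon>0$ such that
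\begin{equation}\label{smallK}
K(A)\subseteq W\qquad\text{whenever }\mu(A)\le\varepsilon .
\end{equation}
Take a symmetric open neighbourhood $V'$ of $1$ with $V'V'\subseteq V$. As $\Gamma$ is separable, it is covered by countably many left translates of $V'$. Their preimages $P_0,P_1,\dots$ cover $G_H$ and satisfy $P_i^{-1}P_i\subseteq W$.

Choose pairwise disjoint sets $A_0,A_1,\dots$ with $0<\mu(A_i)\le\varepsilon$, and let $Q=\prod_iG_H(A_i)$. We claim that, for some $i$, the projection of $Q\cap P_i$ to $G_H(A_i)$ is onto. Otherwise, pick for each $i$ an element $x_i\in G_H(A_i)$ outside this projection. Then $\prod_ix_i$ belongs to no $P_i$, which is impossible.

Fix such an $i$ and write $A=A_i$. Given $z\in G_H(A)$, choose $y,y'\in Q\cap P_i$ whose $i$-th coordinates are $1$ and $z$, respectively. Then $w=y^{-1}y'$ lies in $Q\cap W$ and has $i$-th coordinate $z$. For every $v\in K(A)$, we deduce from \eqref{smallK} that
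\[
zvz^{-1}=wvw^{-1}\in W^3 .
\]
Fix $A'\subseteq A$ with $\mu(A')=\mu(A)/2$. By Lemma~\ref{swindle}, $G_H(A')\subseteq W^{12}$.

Now suppose that $\mu(B)\le\mu(A')$. Then $\mu(B\setminus A')\le\mu(A'\setminus B)$, so there is $u\in K$ that exchanges $B\setminus A'$ with a subset of $A'\setminus B$ and fixes all other points. It is supported in a set of measure at most $2\mu(B)\le\varepsilon$, whence $u\in W$. Since $uB\subseteq A'$, we conclude that $G_H(B)\subseteq u^{-1}G_H(A')u\subseteq W^{14}$.
\end{proof}

We now have all the ingredients of the main result.

\begin{theo}\label{main}
For every locally compact second countable group $H$, the group $L^0(\mu,H)\rtimes\Aut^*(\mu)$ has the automatic continuity property. In particular, $\Aut^*(\mu)$ has the automatic continuity property.
\end{theo}

\begin{proof}
Let $\pi$ be a homomorphism from $G_H$ to a separable topological group. Call a sequence $(x_n)$ in $G_H$ \emph{good} if $\pi(x_n)\to1$. Termwise products and inverses of good sequences are good. As $G_H$ is metrisable, it is enough to prove that every sequence converging to $1$ is good.

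By Fact~\ref{bbm}, $\pi$ is continuous on every conjugate of $K$ in $G_H$. This applies to $K$ itself, to the group $\Aut(\nu)$ of Proposition~\ref{factor}, and to the group $tKt^{-1}$ of Proposition~\ref{factorH}. By Lemma~\ref{small}, sequences with vanishing support are good. These two propositions therefore show that a sequence converging to $1$ is good if it consists of aperiodic elements of $G$, or if it lies in $L^0(\mu,H)$.

Next, let $g_n\to1$ in $G$ be arbitrary. Let $\mathcal A$ be the set of aperiodic transformations, which is closed under inverses. By Fact~\ref{comeagre}, each set $\mathcal A\cap\mathcal Ag_n$ is comeagre, so we can choose $h_n$ in it with $h_n\to1$. Both $h_n$ and $g_nh_n^{-1}$ are aperiodic and converge to $1$. Hence $g_n=(g_nh_n^{-1})h_n$ is good.

Finally, a sequence converging to $1$ in $G_H$ has the form $\varphi_ng_n$, with $\varphi_n\to1$ in $L^0(\mu,H)$ and $g_n\to1$ in $G$, and so it is good.
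\end{proof}

\begin{obs}
The factor $L^0(\mu,H)$ need not have the automatic continuity property on its own. For $H=\{\pm1\}$, it is a connected group and a vector space over the field with two elements, so each of its non-zero linear functionals is discontinuous.
\end{obs}

\section{Isometry groups and group topologies}\label{sec:appl}

Let $\Iso(L^p(\mu))$ be the Polish group of surjective linear isometries of $L^p(\mu)$, with the strong operator topology. The scalars may be real or complex, and in this section $H$ is the group of scalars of modulus $1$.

\begin{fact}[Banach--Lamperti theorem \cite{Lam58}]
If $1\le p<\infty$ and $p\ne2$, every element of $\Iso(L^p(\mu))$ is of the form $f\mapsto\varphi\cdot\widetilde gf$ for a unique pair $\varphi\in L^0(\mu,H)$, $g\in G$, where $\widetilde g$ is given by \eqref{action}.
\end{fact}

\begin{corol}
For every $1\le p<\infty$, the group $\Iso(L^p(\mu))$ has the automatic continuity property.
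\end{corol}

\begin{proof}
The case $p=2$ is the theorem of \cite{Tsa13}. If $p\ne2$, the previous fact gives a continuous group isomorphism $G_H\to\Iso(L^p(\mu))$. Both groups are Polish, so it is a homeomorphism by the open mapping theorem, and Theorem~\ref{main} applies.
\end{proof}

We turn to group topologies on $\Aut^*(\mu)$. The theory of atomless $L^p$ lattices is stable and separably categorical (see \cite{BBH11}), which allows us to use the following result of Ben Yaacov and Tsankov.

\begin{fact}[{\cite{BT16}}]\label{minimal}
Let $M$ be a separable model of a stable, separably categorical metric theory. Every continuous homomorphism from $\Aut(M)$ onto a Hausdorff topological group is open.
\end{fact}

The next corollary extends the uniqueness theorem of \cite{LM22} from Polish topologies to separable ones.

\begin{corol}
The weak topology is the only separable Hausdorff group topology on $\Aut^*(\mu)$.
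\end{corol}

\begin{proof}
Let $\mathcal T$ be such a topology. The identity map from $G$ to $(G,\mathcal T)$ is continuous by Theorem~\ref{main}, and it is open by Fact~\ref{minimal}.
\end{proof}

Giordano and Pestov \cite{GP07} proved that $\Aut^*(\mu)$ is extremely amenable, meaning that each of its continuous actions on a non-empty compact Hausdorff space has a fixed point. As in \cite{RS07}, automatic continuity turns this into a statement about the abstract group.

\begin{corol}
Every action of $\Aut^*(\mu)$ by homeomorphisms on a non-empty compact metrisable space has a fixed point.
\end{corol}

\begin{proof}
The homeomorphism group of such a space is Polish, so the action is continuous by Theorem~\ref{main}.
\end{proof}

Local compactness of $H$ was used only in Proposition~\ref{factorH}, where Haar measure supplies probability measures that vary continuously under translation. We do not know whether it is needed.

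\begin{question}
Does $L^0(\mu,H)\rtimes\Aut^*(\mu)$ have the automatic continuity property for every Polish group $H$?
\end{question}

\end{document}
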